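\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The sharp Cheeger condition for many strong orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how much expansion guarantees that almost all orientations of a graph are strongly connected. For $n$-vertex graphs with minimum degree $\delta$ and Cheeger constant $\Phi$, it suffices that $\delta-\log_2 n\to\infty$ and $\Phi\delta^2-\log_2(n/\delta)\to\infty$, and explicit constructions show that neither condition can be weakened. This removes the $\log_2\log_2 n$ factor from a theorem of Aksoy and Horn, and identifies both the optimal constant and the second-order term. The same criterion is sharp when $\Phi$ is replaced by the second eigenvalue of the normalized Laplacian. Our main result is an estimate for the number of strong orientations in terms of the degree sequence. It needs no regularity, and applies as soon as $\delta$ and $\Phi\delta^2$ exceed an absolute constant. \\

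\noindent \textbf{Key words.} strong orientations, random orientations, Cheeger constant, counting cuts \\

\noindent \textbf{AMS subject classifications.} 05C20, 05C40, 05C50, 05C80
\end{abstract}

\section{Introduction}

An orientation of a graph is {\em strong} if every vertex can reach every other along a directed path. By a theorem of Robbins \cite{robbins}, a connected graph $G$ has a strong orientation exactly when it has no bridge. The number of strong orientations is the value $T(G;0,2)$ of the Tutte polynomial \cite{vergnas}, and computing it is $\#P$-hard \cite{vertigan}, so one looks for conditions under which it can be estimated. We write this number as $P(G)2^{e(G)}$, so that $P(G)$ is the probability that a uniformly random orientation is strong. All graphs in this paper are finite and simple.

Aksoy and Horn \cite{AH} gave such a condition in terms of the minimum degree $\delta(G)$ and the Cheeger constant $\Phi(G)$. For fixed $\alpha>0$ and $\xi>4$, they proved that an $n$-vertex graph with
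\begin{equation}\label{eq:AH}
\delta(G)\geq(1+\alpha)\log_2 n \qquad\text{and}\qquad \Phi(G)>\xi\,\frac{\log_2\log_2 n}{\log_2 n}
\end{equation}
has $P(G)\geq 1-(4+o(1))n^{-\alpha}$. Their examples left a gap of order $\log\log n$ in the second condition.

Results on cuts and percolation bear on this gap in special cases. The edge connectivity of a graph is at least $\min\{\delta,\Phi\delta^2\}$, so Karger's bound on the number of near-minimum cuts \cite{karger} implies $P(G)\to1$ when $\min\{\delta,\Phi\delta^2\}\geq(2+\varepsilon)\log_2 n$. For {\em regular} graphs of logarithmic degree, the factor $2+\varepsilon$ can be lowered to $1+\varepsilon$ using a count of connected sets due to Carlson, Davies, Fraiman, Kolla, Potukuchi and Yap \cite{potts}. McDiarmid's coupling \cite{mcdiarmid} relates random orientations to random subgraphs, and for the latter Diskin and Geisler \cite{DG} showed that isolated vertices are the last obstruction to connectivity, provided the host graph is a regular expander whose small sets expand almost perfectly.

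Here we treat arbitrary degree sequences, under an expansion hypothesis of the least order that guarantees even one strong orientation. For $\phi>0$, put
\[
\mu(G)=\sum_{v\in V(G)}2^{1-\deg(v)},\qquad
\rho_\phi(G)=\sum_{v\in V(G)}\frac{2^{-\deg(v)}+2^{-\phi\deg(v)^2}}{\deg(v)}.
\]
The first quantity is the expected number of sources and sinks. We prove the following.

\begin{theorem}\label{mainThm}
There are absolute constants $K$ and $C$ such that every graph $G$ with minimum degree $\delta\geq K$ and Cheeger constant $\Phi\geq K/\delta^2$ satisfies
\[
\bigl|\ln P(G)+\mu(G)\bigr|\leq C\rho_{\Phi}(G).
\]
In particular, if $\delta\geq K$ and $\Phi\geq1/\delta$, then $G$ has $2^{e(G)}\exp\bigl(-(1+O(1/\delta))\mu(G)\bigr)$ strong orientations.
\end{theorem}

The hypotheses do not involve $n$, so the theorem also covers graphs of large bounded degree, for which $P(G)$ is exponentially small. In the setting of \eqref{eq:AH}, it closes the gap and gives the best constant.

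\begin{corollary}\label{mainCor}
Fix $\alpha>0$, and let $G$ be an $n$-vertex graph with $\delta(G)\geq(1+\alpha)\log_2 n$.
\begin{enumerate}
\item[(a)] If $\Phi(G)\geq\frac{1}{(1+\alpha)^2\log_2 n}$, then $P(G)=1-o(1)$. For each fixed $0<\xi<(1+\alpha)^{-2}$, there are graphs meeting the degree condition with $\Phi(G)\geq\xi/\log_2 n$ and $P(G)=o(1)$.
\item[(b)] If $\Phi(G)\geq\frac{1}{(1+\alpha)\log_2 n}$, then $1-P(G)=(1+o(1))\mu(G)\leq(2+o(1))n^{-\alpha}$.
\end{enumerate}
\end{corollary}

More generally, Theorem \ref{mainThm} determines the worst case for given order, minimum degree and Cheeger constant. Let
\[
F(n,d,\phi)=n2^{-d}+\frac nd\,2^{-\phi d^2}.
\]

\begin{theorem}\label{extremalThm}
Let $n$ and $d$ be integers with $K\leq d\leq n/2-1$, and let $K/d^2\leq\phi\leq1/8$. The minimum of $P(G)$ over all $n$-vertex graphs with $\delta(G)\geq d$ and $\Phi(G)\geq\phi$ is $\exp(-\Theta(F(n,d,\phi)))$, with absolute implied constants. Hence, for $d=d(n)$ and $\phi=\phi(n)$ in this range, the minimum tends to $1$ if and only if
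\begin{equation}\label{eq:criterion}
d-\log_2 n\to\infty\qquad\text{and}\qquad \phi d^2-\log_2(n/d)\to\infty.
\end{equation}
\end{theorem}

Aksoy and Horn obtained a spectral form of their theorem from the inequality $\Phi\geq\lambda_1/2$, where $\lambda_1$ is the second eigenvalue of the normalized Laplacian. We show that the factor $2$ need not be lost.

\begin{theorem}\label{spectralThm}
Let $d=d(n)$ and $\phi=\phi(n)$ be in the range of Theorem \ref{extremalThm}. The minimum of $P(G)$ over all $n$-vertex graphs with $\delta(G)\geq d$ and $\lambda_1(G)\geq\phi$ tends to $1$ if and only if \eqref{eq:criterion} holds.
\end{theorem}

Section \ref{tools} fixes notation and collects the standard facts we need. Section \ref{discussion} gives the extremal constructions and derives Theorem \ref{extremalThm} and Corollary \ref{mainCor} from Theorem \ref{mainThm}. Section \ref{proof} proves Theorem \ref{mainThm} and then, from the same estimates, Theorem \ref{spectralThm}.

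\section{Main Tools and Notation}\label{tools}

Let $G=(V,E)$ have no isolated vertices. For $X\subseteq V$, let $E_X$ be the set of edges with exactly one end in $X$, and write
\[
\partial X=|E_X|,\qquad \vol(X)=\sum_{v\in X}\deg(v),\qquad w(X)=\sum_{v\in X}\frac1{\deg(v)},\qquad m(X)=\min_{v\in X}\deg(v).
\]
We call $w(X)$ the {\em weight} of $X$, and set $\vol(G)=\vol(V)$. The {\em Cheeger constant} is
\[
\Phi=\Phi(G)=\min_{\emptyset\neq X\subsetneq V}\frac{\partial X}{\min\{\vol(X),\vol(V\setminus X)\}}.
\]

Because $G$ is simple, $\partial X\geq\vol(X)-|X|(|X|-1)$. Moreover $|X|^2\leq w(X)\vol(X)$ by the Cauchy--Schwarz inequality. Therefore
\begin{align}
\partial X&\geq|X|\,(m(X)+1-|X|)\qquad(X\neq\emptyset),\label{eq:size}\\
\partial X&\geq(1-w(X))\vol(X).\label{eq:weight}
\end{align}
Checking the contribution of each edge gives the familiar inequalities
\begin{equation}\label{eq:uncross}
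\partial(X\cap Y)\leq\partial X+\partial Y,\qquad \partial(X\setminus Y)+\partial(Y\setminus X)\leq\partial X+\partial Y.
\end{equation}

For $f\colon V\to\mathbb R$, let $\mathcal E(f)=\sum_{uv\in E}(f(u)-f(v))^2$. We use the variational description of the second smallest eigenvalue of the normalized Laplacian \cite{fan}:
\begin{equation}\label{eq:rayleigh}
\lambda_1=\min_{f\text{ nonconstant}}\ \max_{c\in\mathbb R}\ \frac{\mathcal E(f)}{\sum_v\deg(v)(f(v)-c)^2}.
\end{equation}
Taking $f$ to be an indicator function shows that
\begin{equation}\label{eq:spectralcut}
\partial X\geq\lambda_1\vol(X)\left(1-\frac{\vol(X)}{\vol(G)}\right)\qquad\text{for all }X\subseteq V,
\end{equation}
and in particular that $\Phi\geq\lambda_1/2$.

Our last tool is the conditional form of the Lov\'asz Local Lemma. It is stated by Haeupler, Saha and Srinivasan \cite{HSS} for $S=I$; the form below follows because the hypothesis passes to subfamilies.

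\begin{theorem}[Local Lemma]\label{LLL}
Let $(\B_i)_{i\in I}$ be finitely many events, each determined by a specified subset of a finite family of independent random variables. Write $\mathcal A\sim\mathcal A'$ when the subsets specified for two events intersect. Suppose that numbers $x_i\in(0,1)$ satisfy
\[
\p(\B_i)\leq x_i\prod_{j\neq i:\ \B_j\sim\B_i}(1-x_j)\qquad\text{for all }i\in I.
\]
Then for every $S\subseteq I$ the event $\bigcap_{j\in S}\overline{\B_j}$ has positive probability, and every event $\mathcal A$ determined by a specified subset of the variables satisfies
\[
\p\Bigl(\mathcal A\Bigm|\bigcap_{j\in S}\overline{\B_j}\Bigr)\leq\p(\mathcal A)\prod_{j\in S:\ \B_j\sim\mathcal A}(1-x_j)^{-1}.
\]
\end{theorem}

The constants implied by $O$, $\Omega$ and $\Theta$ are absolute. We take $K\geq2000$ large enough for the proof of Lemma \ref{count}, and do not try to optimize it.

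\section{Discussion of Theorem \ref{mainThm}}\label{discussion}

The hypothesis $\Phi\geq K/\delta^2$ is best possible apart from the value of $K$: two cliques of order $\delta+1$ joined by one edge have $\Phi=1/(\delta^2+\delta+1)$ and no strong orientation. We now give one construction for each term of $F(n,d,\phi)$. Both assume $2\leq d\leq n/2-1$. In the first, the obstruction is a source or a sink.

\begin{example}
Let $Q$ be a clique on the residues modulo $\lceil n/2\rceil$. Form $G_1$ by adding an independent set $U=\{u_1,\dots,u_{\lfloor n/2\rfloor}\}$ and joining $u_i$ to $i+1,\dots,i+d\in Q$.
\end{example}

\begin{proposition}\label{prop:g1}
The graph $G_1$ has $n$ vertices, minimum degree $d$, $\lambda_1(G_1)\geq1/4$ and $\Phi(G_1)\geq1/8$. Moreover, $P(G_1)\leq\exp(-n2^{-d-1})$.
\end{proposition}

\begin{proof}
A vertex of $Q$ has at most $d$ neighbors in $U$, so its degree lies between $|Q|-1\geq d$ and $2|Q|$. Shift a given function $f$ so that it sums to zero on $Q$. The edges inside $Q$ then contribute $|Q|\sum_{Q}f^2$ to $\mathcal E(f)$. For $u\in U$ and $z\in Q$ we have $(f(u)-f(z))^2\geq f(u)^2/3-f(z)^2/2$. Thus
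\[
\mathcal E(f)\geq\Bigl(|Q|-\frac d2\Bigr)\sum_Q f^2+\frac d3\sum_U f^2\geq\frac14\sum_v\deg(v)f(v)^2.
\]
By \eqref{eq:rayleigh}, $\lambda_1\geq1/4$, and so $\Phi\geq1/8$. Each vertex of $U$ is a source or a sink with probability $2^{1-d}$, independently of the others. Hence $P(G_1)\leq(1-2^{1-d})^{\lfloor n/2\rfloor}\leq\exp(-n2^{-d-1})$.
\end{proof}

In the second construction, the obstruction is a clique whose boundary edges all point the same way. Aksoy and Horn \cite{AH} also attach small cliques to an expander; we attach them by a matching whose size can be tuned.

\begin{example}
Let $1\leq s\leq d$ and $r=\lfloor n/(2d+2)\rfloor$. Take disjoint cliques $S_1,\dots,S_r$ of order $d+1$ and a clique $Q$ on the remaining $n-r(d+1)\geq n/2$ vertices. Form $G_2$ by adding a matching which consists of $s$ edges between $S_i$ and $Q$ for each $i$.
\end{example}

\begin{proposition}\label{prop:g2}
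The graph $G_2$ has minimum degree $d$, and both $\Phi(G_2)$ and $\lambda_1(G_2)$ are at least $s/(d+4)^2$. Moreover, $P(G_2)\leq\exp\bigl(-\frac{n}{4d}2^{-s}\bigr)$.
\end{proposition}

\begin{proof}
Degrees in $S_i$ are $d$ or $d+1$, with both occurring, and degrees in $Q$ are $|Q|-1\geq d$ or $|Q|$. Put $\gamma=s/(d+4)^2$, and note that $\gamma\leq1/16$.

Given a cut, choose its side $Y$ so that $a=|Y\cap Q|\leq|Q|/2$. At most $a$ matching edges lie inside $Y$, so
\[
\partial Y\geq a(|Q|-a)-a+\sum_i\partial(Y\cap S_i).
\]
As $|Q|\geq3$, we have $a(|Q|-a)-a\geq a|Q|/6\geq\gamma\,\vol(Y\cap Q)$. Every nonempty subset of $S_i$ has boundary at least $s$ and volume at most $(d+1)^2$. Hence $\partial Y\geq\gamma\,\vol(Y)$, which gives $\Phi\geq\gamma$.

Next, shift a given function $f$ so that it sums to zero on $Q$. On $S_i$ write $f=t_i+g$, where $t_i$ is constant and $g$ sums to zero on $S_i$. For a matching edge $uz$ with $u\in S_i$, the Cauchy--Schwarz inequality gives
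\[
t_i^2\leq\Bigl(1+\frac4d\Bigr)\Bigl((f(u)-f(z))^2+\frac d2g(u)^2+\frac d2f(z)^2\Bigr).
\]
The cliques contribute $|Q|\sum_Qf^2+(d+1)\sum_i\sum_{S_i}g^2$ to $\mathcal E(f)$. It follows that
\[
\mathcal E(f)\geq\frac{|Q|}2\sum_Qf^2+\sum_i\Bigl(\frac{d+1}2\sum_{S_i}g^2+\frac{sd}{d+4}\,t_i^2\Bigr),
\]
whereas
\[
\sum_v\deg(v)f(v)^2\leq|Q|\sum_Qf^2+\sum_i\Bigl((d+1)\sum_{S_i}g^2+(d+1)^2t_i^2\Bigr).
\]
Since $d(d+4)\geq(d+1)^2$, comparing terms yields $\lambda_1\geq\gamma$.

Finally, the sets $E_{S_i}$ are disjoint and have size $s$, so $P(G_2)\leq(1-2^{1-s})^r$. The last assertion follows from $r\geq n/(8d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremalThm}]
Write $F=F(n,d,\phi)$. Every graph under consideration has $\mu\leq2F$ and $\rho_\Phi\leq F$, so Theorem \ref{mainThm} gives $P(G)\geq\exp(-(C+2)F)$.

For the other direction, let $s=\lceil\phi(d+4)^2\rceil$. If $s>d$, then $\phi d^2>d^3/(d+4)^2\geq d-8$. In this case $F=O(n2^{-d})$, and $P(G_1)\leq\exp(-\Omega(F))$ by Proposition \ref{prop:g1}. If $s\leq d$, then $\phi\leq d/(d+4)^2$, whence
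\[
s\leq\phi d^2+\phi(8d+16)+1\leq\phi d^2+9.
\]
By Propositions \ref{prop:g1} and \ref{prop:g2}, one of $G_1$ and $G_2$ then has $P\leq\exp(-\Omega(F))$. In each case the graph used has both $\Phi\geq\phi$ and $\lambda_1\geq\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainCor}]
We have $\mu\leq2n^{-\alpha}$. In (a), $\Phi\delta^2\geq\log_2n$, so Theorem \ref{mainThm} applies for large $n$, and $\rho_\Phi\leq2/\delta=o(1)$. For the examples, apply Theorem \ref{extremalThm} with $d=\lceil(1+\alpha)\log_2n\rceil$ and $\phi=\xi/\log_2n$; here $F\geq n^{1-\xi(1+\alpha)^2-o(1)}\to\infty$. In (b) we have $\Phi\geq1/\delta$, so the second assertion of Theorem \ref{mainThm} applies.
\end{proof}

Theorem \ref{mainThm} also describes the window in which $P(G)$ is bounded away from $0$ and $1$. For instance, a $t$-regular graph on $2^t$ vertices with $\Phi\geq1/t$ has $P(G)=e^{-2}+O(1/t)$. This includes the hypercube. With high probability it also includes the random $t$-regular graph, for which \cite{AH} gives $P(G)\leq e^{-1}+o(1)$.

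\section{Proof of Theorem \ref{mainThm}}\label{proof}

Throughout this section, $\delta\geq K$ and $\Phi\delta^2\geq K$. The proof has three steps. We first show that few connected sets with a given boundary size pass through any one vertex. We then bound the expected number of directed cuts that do not come from sources and sinks. Last, we use the Local Lemma to convert this into a two-sided estimate for $\ln P(G)$.

\begin{definition}
Let $\cC$ be the family of nonempty sets $X\subseteq V$ such that $G[X]$ is connected and $\vol(X)\leq\vol(G)/2$. For $X\in\cC$, let $\B_X$ be the event that the edges of $E_X$ all enter $X$ or all leave $X$, so that $\p(\B_X)=2^{1-\partial X}$.
\end{definition}

As in \cite{AH}, an orientation is strong if and only if none of these events occurs. Indeed, an orientation that is not strong has a directed cut, and $\B_X$ occurs for any component $X$ of a side of that cut with at most half the volume. All singletons belong to $\cC$, and
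\begin{equation}\label{eq:mincut}
\partial X\geq\min\{\delta,\Phi\delta^2\}\geq K\qquad\text{for all }X\in\cC.
\end{equation}
This follows from \eqref{eq:size} when $|X|\leq\delta$, and from $\vol(X)\geq\delta^2$ otherwise.

For $d$-regular graphs with $\Phi d^2$ at least a large multiple of $\log d$, the next lemma follows from \cite{potts}. We prove it by realizing the sets to be counted as disjoint outcomes of a percolation process. This device goes back to Kesten's count of lattice animals \cite{kesten} and was applied to cutsets by Easo, Severo and Tassion \cite{EST}. We combine it with sprinkling, in the manner of \cite{AKS}.

\begin{lemma}\label{count}
Let $\varepsilon=0.001$. For every vertex $v$ and all real $a\geq\varepsilon$ and $t\geq0$,
\[
\sum_{\substack{X\in\cC:\ v\in X,\ \partial X\geq t}}2^{-a\,\partial X}\leq2^{-(a-\varepsilon)t}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $a=\varepsilon$ and $t=0$. Define $p\in(0,1)$ by $(1-p)^2=2^{-\varepsilon/2}$, and let $K$ be so large that $p^{2/(pK)}\geq2^{-\varepsilon/2}$. Mark each edge red with probability $p$ and blue with probability $p$, making all choices independently. Let $H$ be the spanning subgraph of edges with at least one mark.

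Fix $X\in\cC$ containing $v$, and let $N$ be the number of components of the red spanning subgraph of $G[X]$. Suppose that $x\in X$ has $i_x$ neighbors in $X$ and $o_x$ neighbors outside $X$, and let $R_x\sim\mathrm{Bin}(i_x,p)$ be its red degree in $G[X]$. The red component of $x$ has at least $1+R_x$ vertices, so $N\leq\sum_{x\in X}1/(1+R_x)$. Since $(i_x+1)(o_x+1)\geq\deg(x)$,
\[
\E\,\frac1{1+R_x}=\frac{1-(1-p)^{i_x+1}}{p(i_x+1)}\leq\frac{1+o_x}{p\deg(x)}.
\]
Also $w(X)\leq\vol(X)/\delta^2\leq\partial X/(\Phi\delta^2)$. Therefore
\[
\E N\leq\frac1p\Bigl(w(X)+\frac{\partial X}\delta\Bigr)\leq\frac{2\,\partial X}{pK}.
\]
Condition on the red marks. As $G[X]$ is connected, some $N-1$ of its edges join up the red components, and these edges are all blue with probability $p^{N-1}$. By Jensen's inequality,
\[
\p(H[X]\text{ is connected})\geq\E\,p^N\geq p^{\E N}\geq2^{-\varepsilon\,\partial X/2}.
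\]
Independently of this, no edge of $E_X$ is marked with probability $2^{-\varepsilon\,\partial X/2}$. So $X$ is the vertex set of the component of $v$ in $H$ with probability at least $2^{-\varepsilon\,\partial X}$. These events are disjoint for different $X$, and the lemma follows.
\end{proof}

Simply summing Lemma \ref{count} over $v$ would lose a constant factor in the exponent, which is too much for \eqref{eq:criterion}. The next lemma avoids this loss. For Theorem \ref{mainThm} we need only $\psi=\Phi$ and $M=\vol(G)/2$, in which case \eqref{eq:tent} holds by the definition of $\Phi$. The general form is used for Theorem \ref{spectralThm}.

\begin{lemma}\label{cutsum}
Let $\psi>0$ and $0<M\leq\vol(G)/2$, and suppose that
\begin{equation}\label{eq:tent}
\partial Z\geq\psi\min\{\vol(Z),\,2M-\vol(Z)\}\qquad\text{for all }Z\subseteq V.
\end{equation}
Then
\[
\sum_{X\in\cC:\ |X|\geq2,\ \vol(X)\leq M}2^{-\partial X}=O(\rho_\psi(G)).
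\]
\end{lemma}

\begin{proof}
We divide the sets in the sum into three regimes.

\medskip
\noindent{\bf Regime 1:} $\partial X\geq1.01\,m(X)$.

\smallskip
Assign $X$ to one of its vertices of least degree. By Lemma \ref{count}, the total contribution of this regime is at most
\[
\sum_v2^{-0.999\cdot1.01\deg(v)}\leq\sum_v2^{-1.008\deg(v)}=O\Bigl(\sum_v\frac{2^{-\deg(v)}}{\deg(v)}\Bigr)=O(\rho_\psi).
\]

Every remaining set has $\partial X<1.01\,m(X)$. Such a set must be large, a feature of simple graphs also exploited by Kawarabayashi and Thorup \cite{KT}. Indeed, if $2\leq|X|\leq m(X)-1$, then \eqref{eq:size} gives $\partial X\geq2(m(X)-1)\geq1.01\,m(X)$. So $|X|\geq m(X)$, and $\vol(X)\geq m(X)^2$. Using \eqref{eq:mincut} and then \eqref{eq:weight}, we find that every set outside Regime 1 satisfies
\begin{equation}\label{eq:large}
(\partial X)^2\leq1.03\,\vol(X),\qquad \partial X\leq\frac{\vol(X)}{1000},\qquad w(X)\geq1-\frac{\partial X}{\vol(X)}\geq0.999.
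\end{equation}

\medskip
\noindent{\bf Regime 2:} $\partial X<1.01\,m(X)$ and $w(X)\,\partial X\geq1.01\,\psi\,\vol(X)$.

\smallskip
Let $L(X)=\{v\in X:\partial X\geq1.005\,\psi\deg(v)^2\}$. A vertex $v\in X\setminus L(X)$ has $\partial X/\deg(v)<1.005\,\psi\deg(v)$. Summing over these vertices gives
\[
w(X\setminus L(X))\,\partial X\leq1.005\,\psi\,\vol(X)\leq\frac{1.005}{1.01}\,w(X)\,\partial X.
\]
Hence $w(L(X))\geq w(X)/202\geq1/250$. By Lemma \ref{count}, the contribution of this regime is at most
\[
250\sum_Xw(L(X))2^{-\partial X}
=250\sum_v\frac1{\deg(v)}\sum_{X:\ v\in L(X)}2^{-\partial X}
\leq250\sum_v\frac{2^{-\psi\deg(v)^2}}{\deg(v)},
\]
where we used $0.999\cdot1.005>1$.

\medskip
\noindent{\bf Regime 3:} $\partial X<1.01\,m(X)$ and $w(X)\,\partial X<1.01\,\psi\,\vol(X)$.

\smallskip
Call these sets {\em pockets}. They leave no slack in the exponent, so in place of Lemma \ref{count} we show that each vertex lies in at most $64$ of them.

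Let $X$ be a pocket. By \eqref{eq:tent}, $\partial X\geq\psi\,\vol(X)$. Together with \eqref{eq:large} and the definition of a pocket, this gives
\[
w(X)<1.01\qquad\text{and}\qquad\psi\,\vol(X)>0.989\,\partial X.
\]
For $u\in V$, let $c_X(u)$ be the number of edges of $E_X$ incident with $u$. Pockets have the following two properties.
\begin{enumerate}
\item[(P1)] If $\vol(X\sd Z)\leq5\,\partial X$, then $\partial Z\geq0.98\,\partial X$.
\item[(P2)] If $u\in V$ and $\deg(u)\geq\partial X/2$, then $c_X(u)\leq0.6\deg(u)$.
\end{enumerate}
For (P1), note that $\vol(X\sd Z)\leq0.005\,\vol(X)$ by \eqref{eq:large}. As $M\geq\vol(X)$, both $\vol(Z)$ and $2M-\vol(Z)$ are at least $0.995\,\vol(X)$. So \eqref{eq:tent} gives $\partial Z\geq0.995\cdot0.989\,\partial X\geq0.98\,\partial X$. If (P2) failed at $u$, we would have $\deg(u)<c_X(u)/0.6\leq5\,\partial X$ and
\[
\partial(X\sd\{u\})=\partial X+\deg(u)-2c_X(u)<\partial X-0.2\deg(u)\leq0.9\,\partial X,
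\]
contrary to (P1).

Now let $X$ and $Y$ be pockets, and put $b=\max\{\partial X,\partial Y\}$. Say that they are {\em close} if $w(X\cap Y)\geq1/2$. Every pocket is close to itself.

\smallskip
\noindent{\bf Case 1}: $X$ and $Y$ are not close.

By \eqref{eq:weight} and \eqref{eq:uncross}, $\vol(X\cap Y)\leq2\,\partial(X\cap Y)\leq4b$. Each vertex of $X\cap Y$ has degree greater than $b/1.01$. Therefore $|X\cap Y|\leq4$.

\smallskip
\noindent{\bf Case 2}: $X$ and $Y$ are close.

Both $X\setminus Y$ and $Y\setminus X$ have weight less than $0.51$, so \eqref{eq:weight} and \eqref{eq:uncross} give $\vol(X\sd Y)\leq2b/0.49<4.1b$. Applying (P1) to the pocket with the larger boundary, we obtain $\min\{\partial X,\partial Y\}\geq0.98b$. Thus every vertex of $X\cup Y$ has degree greater than $0.98b/1.01>0.97b$, and so $|X\sd Y|\leq4$.

Let $u\in X\sd Y$. An edge from $u$ to a vertex outside $X\sd Y$ lies in exactly one of $E_X$ and $E_Y$. Hence $c_X(u)+c_Y(u)\geq\deg(u)-3$, and (P2) applied to $Y$ yields
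\[
c_X(u)\geq0.4\deg(u)-3\geq0.39\deg(u)>\partial X/3.
\]
Since $\sum_{u\in V}c_X(u)=2\,\partial X$, at most five vertices satisfy $c_X(u)>\partial X/3$. These vertices depend only on $X$, and $X\sd Y$ is a subset of them. So at most $32$ pockets are close to $X$.

\smallskip
Fix a vertex $v$. By (P2), each pocket containing $v$ contains at least $0.4\deg(v)$ neighbors of $v$. If three such pockets were pairwise not close, Case 1 would give $\deg(v)\geq1.2\deg(v)-12$, which is false. Thus a maximal family of pairwise non-close pockets containing $v$ has at most two members. Every pocket containing $v$ is close to one of them, so by Case 2 there are at most $64$ such pockets.

It remains to bound the contribution of one pocket $X$. Apply Jensen's inequality to the probability measure on $X$ that gives $v$ mass $1/(w(X)\deg(v))$. The mean of $\deg(v)^2$ under this measure is $\vol(X)/w(X)$, so
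\[
\sum_{v\in X}\frac{2^{-\psi\deg(v)^2}}{\deg(v)}\geq w(X)\,2^{-\psi\,\vol(X)/w(X)}\geq w(X)\,2^{-\partial X/w(X)}.
\]
By \eqref{eq:large},
\[
\frac{\partial X}{w(X)}-\partial X=\frac{(1-w(X))\,\partial X}{w(X)}\leq\frac{(\partial X)^2}{w(X)\vol(X)}\leq1.1.
\]
Consequently $2^{-\partial X}\leq3\sum_{v\in X}2^{-\psi\deg(v)^2}/\deg(v)$. Summing over all pockets, we see that Regime 3 contributes at most $192\rho_\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Write $\mu=\mu(G)$ and $\rho=\rho_\Phi(G)$. Separating the singletons and applying Lemma \ref{cutsum} with $\psi=\Phi$ and $M=\vol(G)/2$, we get
\begin{equation}\label{eq:firstmoment}
\sum_{X\in\cC}\p(\B_X)=\mu+O(\rho)\qquad\text{and}\qquad\sum_{X\in\cC}\frac{2^{-\partial X}}{\partial X}=O(\rho).
\end{equation}
For $X\in\cC$, $e\in E$ and $J\subseteq E$, define
\[
x_X=2^{-0.9\,\partial X},\qquad y_e=\sum_{X\in\cC:\ e\in E_X}x_X,\qquad y(J)=\sum_{e\in J}y_e,\qquad q_X=\p(\B_X)\exp(2y(E_X)).
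\]
If $e\in E_X$, then $X$ contains an end of $e$. So Lemma \ref{count} and \eqref{eq:mincut} give $y_e\leq2\cdot2^{-0.899K}\leq0.01$, and hence
\[
q_X\leq2^{1-\partial X}\exp(0.02\,\partial X)\leq2^{1-0.97\,\partial X}\leq x_X\leq\tfrac12.
\]
Since $(1-x)^{-1}\leq\exp(2x)$ for $0\leq x\leq1/2$, the product of $(1-x_Y)^{-1}$ over all $Y\in\cC$ with $E_Y\cap J\neq\emptyset$ is at most $\exp(2y(J))$. Thus $q_X\leq x_X$ verifies the hypothesis of Theorem \ref{LLL}, the variables being the directions of the edges. We conclude that if $\mathcal A$ is determined by the edges in $J$, then
\begin{equation}\label{eq:conditional}
\p\Bigl(\mathcal A\Bigm|\bigcap_{Y\in\mathcal S}\overline{\B_Y}\Bigr)\leq\p(\mathcal A)\exp(2y(J))\qquad\text{for every }\mathcal S\subseteq\cC.
\end{equation}

The errors caused by dependence will be controlled by
\[
\Gamma=\sum_{e\in E}y_e^2=\sum_{X\in\cC}x_X\,y(E_X)=\sum_{X,Y\in\cC}x_Xx_Y\,|E_X\cap E_Y|.
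\]
By symmetry, Lemma \ref{count} and \eqref{eq:firstmoment},
\[
\Gamma\leq2\sum_{X}x_X\sum_{e\in E_X}\ \sum_{\substack{Y:\ e\in E_Y\\ \partial Y\geq\partial X}}x_Y
\leq4\sum_X\partial X\cdot2^{-1.799\,\partial X}=O(\rho).
\]

For the lower bound on $P(G)$, exclude the events $\B_X$ one at a time. By \eqref{eq:conditional}, $P(G)\geq\prod_X(1-q_X)$. We have
\[
q_X-\p(\B_X)=q_X\bigl(1-\exp(-2y(E_X))\bigr)\leq2x_X\,y(E_X)
\]
and $\sum_Xq_X^2\leq\sum_Xx_X^2\leq\Gamma$. As $\ln(1-q)\geq-q-q^2$ for $0\leq q\leq1/2$, it follows that
\[
\ln P(G)\geq-\sum_X\p(\B_X)-3\Gamma\geq-\mu-O(\rho).
\]

For the upper bound, we estimate the probability of having no source or sink, following the argument of Boppana and Spencer \cite{BS}. Order the vertices, and write $v$ for $\{v\}$ in subscripts. Fix $v$. Let $\mathcal N$ be the event that $\B_u$ fails for every earlier neighbor $u$ of $v$, and let $\mathcal F$ be the event that $\B_u$ fails for every other earlier vertex $u$. Then $\B_v$ is independent of $\mathcal F$, so
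\[
\p(\B_v\mid\mathcal N\cap\mathcal F)\geq\p(\B_v\cap\mathcal N\mid\mathcal F)\geq\p(\B_v)-\sum_{u<v:\ uv\in E}\p(\B_u\cap\B_v\mid\mathcal F).
\]
Given the direction of an edge $uv$, the events $\B_u$ and $\B_v$ are independent and have probabilities $2^{1-\deg(u)}$ and $2^{1-\deg(v)}$. So $\p(\B_u\cap\B_v)=\p(\B_u)\p(\B_v)$, and \eqref{eq:conditional} gives
\[
\p(\B_u\cap\B_v\mid\mathcal F)\leq q_uq_v\leq x_ux_v\leq y_{uv}^2.
\]
Multiplying the conditional probabilities of $\overline{\B_v}$ over all $v$, we obtain
\[
\ln P(G)\leq\ln\p\Bigl(\bigcap_v\overline{\B_v}\Bigr)\leq-\mu+\Gamma\leq-\mu+O(\rho).
\]
This proves the first assertion. If $\delta\geq K$ and $\Phi\geq1/\delta$, then $\Phi\delta^2\geq K$ and $\Phi\deg(v)^2\geq\deg(v)$ for all $v$. Hence $\rho\leq\mu/\delta$, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectralThm}]
The graphs in the proof of Theorem \ref{extremalThm} have $\lambda_1\geq\phi$, so \eqref{eq:criterion} is necessary. Assume now that \eqref{eq:criterion} holds, and let $\delta(G)\geq d$ and $\lambda_1(G)\geq\phi$. For large $n$ we have $\Phi\delta^2\geq\phi d^2/2\geq K$, so Lemmas \ref{count} and \ref{cutsum} are available. Set
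\[
M=\min\{4d^2,\vol(G)/2\},\qquad\psi=\phi\max\{1/2,\,1-4d/n\}.
\]
The function $h(x)=\phi x(1-x/\vol(G))$ is concave and nonnegative on $[0,\vol(G)]$, an interval which contains $[0,2M]$. Since $\vol(G)\geq nd$, we also have $h(M)\geq\psi M$. Thus $h(x)\geq\psi\min\{x,2M-x\}$ on $[0,\vol(G)]$, and \eqref{eq:tent} follows from \eqref{eq:spectralcut}.

Write $\phi d^2=\log_2(n/d)+\omega$, where $\omega\to\infty$. Because $(d/n)\log_2(n/d)\leq1$, we have $\psi d^2\geq\log_2(n/d)-4+\omega/2$ for large $n$. Hence $\rho_\psi\leq F(n,d,\psi)\to0$.

We now bound $\sum_{X\in\cC}2^{-\partial X}$. The singletons contribute at most $n2^{-d}$, and the sets covered by Lemma \ref{cutsum} contribute $O(\rho_\psi)$. Sets with $2\leq|X|\leq d-1$ have $\partial X\geq2(d-1)$ by \eqref{eq:size}, so by Lemma \ref{count} they contribute at most $n2^{-1.998(d-1)}\leq n2^{-d}$. Every other $X\in\cC$ has $|X|\geq d$ and $\vol(X)>4d^2$, and therefore $\partial X\geq2\phi d^2$. Counting each such set at each of its vertices, Lemma \ref{count} bounds their contribution by $\frac nd2^{-1.998\,\phi d^2}$. All four bounds tend to $0$ uniformly in $G$, and the union bound gives $P(G)\to1$.
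\end{proof}

\end{document}
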